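\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}

\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmR}{{\rm Re}\,}
\newcommand{\rmI}{{\rm Im}\,}
\newcommand{\abar}{\bar\alpha}
\newcommand{\cK}{{\cal K}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\omegaBH}{\omega_\text{\tiny BH}}
\newcommand{\xBH}{x_\text{\tiny BH}}
\newcommand{\nn}{\nonumber\\}

\title{A unified solution of the medium-induced cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The emission of one medium-induced gluon is understood analytically in the Bethe--Heitler, multiple-scattering and hard regimes. Analytic treatments of the cascade of repeated emissions have left out the first of these. We solve the gluon cascade with the exact BDMPS-Z rate for the Gyulassy--Wang potential, kept to all orders in opacity at finite time and finite momentum fraction. The Mellin moments of the energy distribution $D(x,t)$ are given by a single series, with no matching scale and no infrared cutoff. Its first term is an explicit solution of the Bethe--Heitler cascade, and it converges faster than any geometric series for every jet energy and medium length. We use it to show that the small-$x$ tail, previously taken to be $\ln(1/x)$, is $A(t)(\xBH/x)^{\gamma(t)}\ln^{-5/6}(\xBH/x)$, where $\xBH$ is the Bethe--Heitler energy fraction. We compute $\gamma$ and $A$ exactly and find that neither depends on the jet energy. We also show that no energy condenses at $x=0$, and that the constant-flux spectrum below the Bethe--Heitler scale is proportional to $1/[x\ln(1/x)]$.
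}

\begin{document}
\maketitle
\flushbottom

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A fast parton that crosses a quark-gluon plasma radiates as it scatters, and the radiated gluons radiate in turn. The resulting cascade carries energy from the leading parton to soft modes, and it is the basis of the theory of jet quenching. Its description has two parts. One is the rate of a single splitting, given by the BDMPS-Z formalism~\cite{BDMPS,Zakharov,AMY}. The other is the rate equation that iterates this splitting~\cite{BDIM}.

The first part is well understood. The rate can be expanded in the opacity~\cite{GLV,Wiedemann}, around the harmonic oscillator~\cite{IOE1,IOE2,IOE3}, or in the number of real scatterings~\cite{ADM,SS21}. Isaksen, Takacs and Tywoniuk~\cite{ITT} combined the three expansions into a description of the whole phase space, including gluons below the Bethe--Heitler (BH) energy $\omegaBH$. The rate can also be evaluated numerically~\cite{CHG,AAD}, most recently in fully differential form~\cite{LMS}. Rodr\'iguez Calvo~\cite{RC} has written the soft spectrum exactly as an average over a Poisson gas of Gaussian scattering centers.

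Less is known about the second part. Blaizot, Iancu and Mehtar-Tani solved the rate equation for a simplified multiple-scattering kernel~\cite{BIM}, see also Ref.~\cite{BM}. Their energy distribution has a turbulent $x^{-1/2}$ tail, through which energy flows into a condensate at $x=0$. More complete kernels have been treated numerically or in limiting cases~\cite{MS,KPS,ASST,SS20}. The closest earlier work is again Ref.~\cite{ITT}. There the turbulent solution is corrected analytically for one hard emission, with the BH regime neglected. That regime is then included numerically, using a kernel interpolated between two truncated expansions, and the tail is identified as $D\sim\ln(1/x)$. We know of no analytic solution of the cascade that contains the BH regime.

In this paper we extend the unified description from one emission to any number of them, and we replace the interpolated kernel by the exact one. Let $E$ be the initial energy, $\lambda$ the mean free path, $\xBH=\omegaBH/E$, $\abar=\alpha_sN_c/\pi$ and $\tau=\abar t/\lambda$. We establish three results.
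\begin{itemize}
\item The Mellin moments of $D$ are given by one series, Eq.~\eqref{eq:series}, for all $E$ and $t$. Its terms obey the factorial bound in Eq.~\eqref{eq:bound}.
\item For every $E$ and every $t>0$, the distribution behaves at small $x$ as
\begin{equation}
\label{eq:intro-tail}
D(x,\tau)\simeq A(\tau)\left(\frac{\xBH}{x}\right)^{\gamma(\tau)}\ln^{-5/6}\frac{\xBH}{x}\,.
\end{equation}
The exponent grows from $\sqrt{6\tau}$ at early times towards one. It is given in Eq.~\eqref{eq:gamma}, and the amplitude in Eq.~\eqref{eq:amplitude}.
\item No energy reaches $x=0$ in finite time. The mean of $\ln(1/x)$ grows as $\rme^{\kappa\tau}$ with $\kappa=\pi^2/2-65/48$, and the constant-flux spectrum at small $x$ is $1/[\kappa x\ln(1/x)]$.
\end{itemize}
We work in the model of Ref.~\cite{ITT}: massless gluons, a static medium, independent splittings, and no kinematic cut on transverse momenta. Its physical limitations are discussed in Sec.~\ref{sec:conclusions}.

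Two ideas are taken from elsewhere. Our bounds on the rate start from the representation of Ref.~\cite{RC}, which we apply at finite momentum fraction. Our zeroth order uses the fact that a rate linear in $\ln x$ gives a first-order differential equation in Mellin space. This is how continuous-state branching processes with immigration are solved~\cite{KW}. The link between branching processes and fragmentation at a logarithmic rate is noted in Ref.~\cite{HM}, and the divergence of their exponential moments in finite time is studied in Ref.~\cite{KR}. The BDMPS-Z rate is not linear in $\ln x$, and most of our work goes into controlling the difference.

We begin in Sec.~\ref{sec:heuristic} with simple estimates that anticipate the results. Section~\ref{sec:rate} gives the properties of the exact rate that we need. The cascade is solved in Sec.~\ref{sec:cascade}, and its small-$x$ and late-time limits are presented in Sec.~\ref{sec:limits}. Section~\ref{sec:conclusions} concludes. The longer derivations are given in full in the appendices.

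%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heuristic discussion of the soft cascade}
\label{sec:heuristic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The estimates in this section serve as orientation, and none of the later derivations relies on them. We write $D=x\,\rmd N/\rmd x$ and $Y=\ln(1/x)$.

\paragraph{Energy flow above the BH scale ($x\gg\xBH$):}
A gluon splits into two comparable daughters in a time of order $\abar^{-1}\sqrt{xE/\hat q}$, where $\hat q$ is the jet transport coefficient. These times decrease geometrically along the cascade. If this went on indefinitely, energy would reach $x=0$ in finite time. The energy $xD$ stored per unit of $Y$ is proportional to the time spent there, which gives $D\propto x^{-1/2}$.

\paragraph{Energy flow below the BH scale ($x\ll\xBH$):}
Here each scattering radiates separately. Setting $\xBH=1$ for simplicity, the splitting rate is of order $\abar Y/\lambda$. Hence $\rmd Y/\rmd\tau\propto Y$, so that $Y$ grows exponentially and stays finite. The time spent per unit of $Y$ falls as $1/Y$, which suggests $D\propto1/(xY)$.

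\paragraph{The softest gluons ($Y\to\infty$ at fixed time):}
The tail is populated by chains of splittings with small momentum fraction $z$. To logarithmic accuracy their rate is
\begin{equation}
\label{eq:dla-rate}
\cK\approx\frac{\abar}{\lambda z}\left[2\ln\frac{1}{zx}+\ln_+\frac{z}{x}\right],
\end{equation}
where $\ln_+=\max(\ln,0)$. The first term is the usual soft rate. The second comes from the dipole between the parent and the hard daughter, which is smaller by a factor $z$ and contributes only for $z>x$. Each emission in the chain brings a factor $\tau Y^2$,
\begin{equation}
\label{eq:dla}
D\approx2\tau Y+\frac{29}{24}\tau^2Y^3+\dots\,.
\end{equation}
The first term is the logarithmic tail of Ref.~\cite{ITT}, and it dominates only while $\tau Y^2\ll1$. In a long chain the bracket in Eq.~\eqref{eq:dla-rate} is close to $3Y$. The ansatz $D\sim\rme^{\gamma Y}$ then gives $\rmd\gamma/\rmd\tau=3/\gamma$, or $\gamma=\sqrt{6\tau}$.

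\paragraph{Summary:}
We expect the BH regime to slow down the energy flow and to produce a power-law tail whose exponent depends on time. The coefficient $3$ shows that this exponent cannot be obtained from the soft limit of the rate alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rate of medium-induced splittings}
\label{sec:rate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General formalism}

Consider a gluon of energy $xE$ that splits into fractions $z$ and $\bar z=1-z$, and let $\omega=z\bar z\,xE$. The kernel of the cascade is $\cK=2\,\rmd I_{gg}/\rmd z\,\rmd t$. In the conventions of Ref.~\cite{ITT} it reads
\begin{equation}
\label{eq:kernel-def}
\cK(z,xE,t)=\frac{2\abar}{\omega}\frac{(1-z\bar z)^2}{z\bar z}\,\rmR i\int_0^t\rmd t_1\int\rmd^2\bm r\;v_{gg}(r)\,\frac{\bm r}{r^2}\cdot\partial_{\bm y}{\cal G}(\bm r,t;\bm y,t_1)\Big|_{\bm y=0}\,.
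\end{equation}
Here ${\cal G}$ is the propagator of $[i\partial_t+\partial_{\bm r}^2/(2\omega)+iv_{gg}]\,{\cal G}=0$, and
\begin{equation}
v_{gg}(r)=\frac12\sum_{j=1}^3v(z_jr)\,,\qquad(z_1,z_2,z_3)=(1,z,\bar z)\,.
\end{equation}
For the Gyulassy--Wang potential~\cite{GW} with screening mass $\mu$ we have $\omegaBH=\mu^2\lambda/2$ and
\begin{equation}
\label{eq:gw}
v(r)=\frac{1-\mu rK_1(\mu r)}{\lambda}=\frac1\lambda\int_0^\infty\rmd\xi\,\rme^{-\xi}\left(1-\rme^{-\mu^2r^2/(4\xi)}\right).
\end{equation}

Following Ref.~\cite{RC}, we read Eq.~\eqref{eq:gw} as an average over Gaussian scattering centers. At finite $z$ there are three types of center, each occurring as a Poisson process with rate $1/(2\lambda)$. A center of type $j$ multiplies the wave function by $\exp[-z_j^2\mu^2r^2/(4\xi)]$, where $\xi$ is drawn independently from the density $\rme^{-\xi}$. Averaging these factors along any path gives $\exp(-\int\rmd t\,v_{gg})$, as required. For a fixed configuration of centers,
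\begin{equation}
\label{eq:ansatz}
\int_0^t\rmd t_1\,\partial_{\bm y}{\cal G}(\bm r,t;\bm y,t_1)\Big|_{\bm y=0}=-\frac{i\omega}{\pi}\frac{\bm r}{r^2}\exp\left[-\frac{\omega r^2}{2\lambda\beta(t)}\right],
\end{equation}
where $\beta(0)=0$ and
\begin{equation}
\label{eq:beta}
\lambda\frac{\rmd\beta}{\rmd t}=i\quad\text{between centers},\qquad\frac1\beta\to\frac1\beta+\frac{b_j}{\xi}\quad\text{at a center},\qquad b_j=\frac{z_j^2\,\xBH}{z\bar z\,x}\,.
\end{equation}
Indeed, integrating the vacuum propagator gives Eq.~\eqref{eq:ansatz} up to the first center. The pole $\bm r/r^2$ reproduces the source at $\bm r=0$ for any $\beta$. Away from the origin, the free Schr\"odinger equation and the Gaussian factors give the two rules in Eq.~\eqref{eq:beta}.

The $r$ integral in Eq.~\eqref{eq:kernel-def} is now of Frullani type, and we obtain
\begin{equation}
\label{eq:R}
z\cK=\frac{\abar}{\lambda}\,w(z)\,R(x,z,\tau)\,,\qquad w(z)=\frac{(1-z\bar z)^2}{\bar z}\,,\qquad R=\sum_{j=1}^3\Ex\ln\left|1+\frac{b_j\beta(t)}{\xi}\right|.
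\end{equation}
The average $\Ex$ runs over the configurations and over one further independent $\xi$. This expression is exact, so it contains the BH, multiple-scattering and hard regimes.

\subsection{Separating the Bethe--Heitler term}

We split the rate as $R=R_0+\Delta$, with
\begin{equation}
\label{eq:R0}
R_0=3\ln\frac{\xBH}{x}+\ln\frac{1}{z\bar z}+3c(\tau)\,,\qquad c(\tau)=\ln\frac23-E_1\left(\frac{3t}{2\lambda}\right),
\end{equation}
where $E_1$ is the exponential integral. For $t\ll\lambda$ we have $c\approx\gamma_E+\ln(t/\lambda)$, so the energy scale in the logarithm is $\mu^2t/2$. For $t\gg\lambda$ it is $\omegaBH$. This is the change of scale found in Ref.~\cite{ITT}.

Let $\theta=\min(t/\lambda,1)$. The following properties hold for all $x>0$, $0<z<1$ and $t>0$, and are derived in App.~\ref{app:rate}.

\paragraph{Size of the rate:}
The rate is positive and increases towards low energies, with
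\begin{equation}
\label{eq:size}
R>0\,,\qquad0\le-x\,\partial_xR\le3\,,\qquad\Big|R-\sum_{j}\ln_+(b_j\theta)\Big|\le C\,,
\end{equation}
where $C$ is a numerical constant.

\paragraph{Size of the remainder:}
For every $0<\epsilon\le1/2$, and again with a numerical constant,
\begin{equation}
\label{eq:remainder}
0\le\Delta\le\frac{C}{\epsilon}\left(\frac{x}{z\bar z\,\theta\,\xBH}\right)^{\epsilon}.
\end{equation}

\paragraph{Mellin representation:}
For every $0<\epsilon\le1/4$,
\begin{equation}
\label{eq:MB}
\Delta=\int_{\rmR s=\epsilon}\frac{\rmd s}{2\pi i}\,x^s\,\tilde\Delta(s,z,\tau)\,,\qquad|\tilde\Delta|\le C_\epsilon\,\frac{\rme^{-\pi|\rmI s|/2}}{(z\bar z\,\theta\,\xBH)^{\epsilon}}\,,
\end{equation}
where $\tilde\Delta=\int_0^\infty\rmd x\,x^{-s-1}\Delta$. We do not assume anywhere that $\Delta$ is small.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resumming the cascade in the full phase space}
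\label{sec:cascade}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Evolution of the moments}

The energy distribution obeys~\cite{BDIM,ITT}
\begin{equation}
\label{eq:evolution}
\partial_tD(x)=\int_x^1\rmd z\,\cK\left(z,\frac xzE,t\right)D\left(\frac xz\right)-\int_0^1\rmd z\,z\,\cK(z,xE,t)\,D(x)\,,
\end{equation}
with $D=\delta(1-x)$ at $t=0$. The two terms diverge separately at $z\to1$. We therefore integrate against a test function. Writing $\langle f\rangle_\tau=\int_0^1\rmd x\,D(x,\tau)f(x)$, we get
\begin{equation}
\label{eq:weak}
\frac{\rmd}{\rmd\tau}\langle f\rangle_\tau=\left\langle\int_0^1\rmd z\,w(z)R(x,z,\tau)\,[f(zx)-f(x)]\right\rangle_\tau.
\end{equation}
By a solution we mean a non-negative measure $D\,\rmd x$ on $0<x\le1$, of total weight at most one, that satisfies Eq.~\eqref{eq:weak} for $f=x^{\nu-1}$ with $\rmR\nu>1$. This definition allows for a loss of energy to $x=0$.

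Inserting $R=R_0+\Delta$, we find that the moments $M(\nu,\tau)=\langle x^{\nu-1}\rangle_\tau$ satisfy
\begin{equation}
\label{eq:pde}
\big[\partial_\tau+3\Psi(\nu)\,\partial_\nu\big]M=U(\nu,\tau)\,M+\big\langle x^{\nu-1}V(\nu,x,\tau)\big\rangle_\tau\,.
\end{equation}
Here $U=3\Psi\,[\ln\xBH+c(\tau)]+X$, and
\begin{equation}
\label{eq:defs}
\big\{\Psi,\,X,\,V,\,\tilde V\big\}=\int_0^1\rmd z\,w(z)\,(z^{\nu-1}-1)\,\Big\{1,\,\ln\frac{1}{z\bar z},\,\Delta,\,\tilde\Delta\Big\}\,.
\end{equation}
The function $\tilde V(\nu,s,\tau)$ will be needed below. With $w=1/\bar z-2z+z^2-z^3$, the first two integrals are
\begin{align}
\label{eq:Psi}
\Psi(\nu)&=\frac{11}{12}-\gamma_E-\psi(\nu)-\frac{2}{\nu+1}+\frac{1}{(\nu+2)(\nu+3)}\,,\\
\label{eq:X}
X(\nu)&=\frac32\psi'(\nu)-\frac{\pi^2}{4}-\frac12[\psi(\nu)+\gamma_E]^2-2I_{\nu+1}+I_{\nu+2}-I_{\nu+3}+\frac{67}{36}\,,
\end{align}
where $\psi$ is the digamma function and $I_n=n^{-2}+[\psi(n+1)+\gamma_E]/n$. Up to normalization, $\Psi$ is the one-loop anomalous dimension of the pure gluon theory. It decreases on the positive axis and has a simple zero at $\nu=1$. At small $\nu$,
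\begin{equation}
\label{eq:small-nu}
\Psi=\frac1\nu-\frac{11}{12}+{\cal O}(\nu)\,,\qquad X=\frac{1}{\nu^2}+{\cal O}(1)\,.
\end{equation}

\subsection{Expansion around the Bethe--Heitler cascade}

\paragraph{Zeroth order ($n=0$):}
The characteristics of Eq.~\eqref{eq:pde} solve
\begin{equation}
\label{eq:flow}
\frac{\rmd\nu_\sigma}{\rmd\sigma}=3\Psi(\nu_\sigma)\,,\qquad\nu_\tau=\nu\,,\qquad0\le\sigma\le\tau\,.
\end{equation}
The one that starts from the pole of $\Psi$ at the origin defines $\gamma(\tau)$,
\begin{equation}
\label{eq:gamma}
\int_0^{\gamma(\tau)}\frac{\rmd\nu}{\Psi(\nu)}=3\tau\,.
\end{equation}
This function is concave and increases from $0$ to $1$. Dropping $V$ in Eq.~\eqref{eq:pde} and integrating along a characteristic, we find for $\rmR\nu>\gamma(\tau)$
\begin{equation}
\label{eq:M0}
M_0(\nu,\tau)=\xBH^{\nu-\nu_0}\exp\left[\int_{\nu_0}^{\nu}\rmd\nu'\,\frac{X(\nu')}{3\Psi(\nu')}+3\int_0^\tau\rmd\sigma\,c(\sigma)\Psi(\nu_\sigma)\right].
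\end{equation}
This resums any number of BH emissions, with the full splitting function and with the energy degradation of every emitter.

\paragraph{Higher orders ($n\ge1$):}
By Eq.~\eqref{eq:MB}, the last term of Eq.~\eqref{eq:pde} is an integral over the shifted moments $M(\nu+s,\tau)$. Iterating it gives
\begin{align}
\label{eq:series}
M(\nu,\tau)&=\sum_{n=0}^\infty M_n(\nu,\tau)\,,\\
\label{eq:recursion}
M_{n+1}(\nu,\tau)&=\int_0^\tau\rmd\sigma\,\frac{M_0(\nu,\tau)}{M_0(\nu_\sigma,\sigma)}\int_{\rmR s=\epsilon}\frac{\rmd s}{2\pi i}\,\tilde V(\nu_\sigma,s,\sigma)\,M_n(\nu_\sigma+s,\sigma)\,.
\end{align}

\paragraph{Convergence:}
Our first result, proved in App.~\ref{app:convergence}, is the following. \emph{For every $E$, Eq.~\eqref{eq:evolution} has exactly one solution, and it satisfies $\int_0^1\rmd x\,D=1$ at all times. Its moments are finite and equal to the series~\eqref{eq:series} for $\rmR\nu>\gamma(\tau)$. In any half-plane $\rmR\nu\ge a>\gamma(\tau)$, and for all sufficiently small $\epsilon>0$,}
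\begin{equation}
\label{eq:bound}
|M_n(\nu,\tau)|\le\frac{C}{n!}\left[K\left(\frac{E}{\omegaBH}\right)^{\epsilon}(n+|\nu|)^{\epsilon}\right]^n.
\end{equation}
The constants depend on $\abar$, $\tau$, $a$ and $\epsilon$, and $C$ also depends on $E$. The error of a truncation thus falls as $(n!)^{\epsilon-1}$, up to a geometric factor. The region of validity cannot be enlarged, since we show below that the moment at $\nu=\gamma(\tau)$ is infinite.

Equation~\eqref{eq:bound} implies that $\sum_n|M_n|$ grows no faster than $\exp({\rm const}\times|\nu|^\epsilon)$. The series can therefore be inverted term by term after a Gaussian smearing of any width $\delta>0$,
\begin{equation}
\int_0^1\frac{\rmd x'}{x'}\,\frac{\rme^{-\ln^2(x'/x)/(2\delta^2)}}{\sqrt{2\pi}\,\delta}\,D(x',\tau)=\sum_{n=0}^\infty\int_{\rmR\nu=a}\frac{\rmd\nu}{2\pi i}\,x^{-\nu}\,\rme^{\delta^2\nu^2/2}M_n(\nu,\tau)\,.
\end{equation}
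This gives the distribution at every $x$ and $t$, to any resolution.

\paragraph{Accuracy of the zeroth order:}
Along a characteristic, Eq.~\eqref{eq:pde} becomes
\begin{equation}
\label{eq:ratio}
\frac{\rmd}{\rmd\sigma}\,\frac{M(\nu_\sigma,\sigma)}{M_0(\nu_\sigma,\sigma)}=\frac{\big\langle x^{\nu_\sigma-1}V(\nu_\sigma,x,\sigma)\big\rangle_\sigma}{M_0(\nu_\sigma,\sigma)}\,.
\end{equation}
For real $\nu>\gamma(\tau)$, this and Eq.~\eqref{eq:remainder} give
\begin{equation}
\label{eq:accuracy}
\left|\ln\frac{M(\nu,\tau)}{M_0(\nu,\tau)}\right|\le\int_0^\tau\rmd\sigma\,\sup_{x\le1}|V(\nu_\sigma,x,\sigma)|\le K'\left(\frac{E}{\omegaBH}\right)^{\epsilon},
\end{equation}
with $K'$ independent of $E$. For a cascade that starts in the BH regime, Eq.~\eqref{eq:M0} is therefore exact up to power corrections. Moreover $V\ge0$ for $\nu\le1$, so that $M\ge M_0$ for $\gamma(\tau)<\nu\le1$ at any energy.

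%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limiting behavior of the energy distribution}
\label{sec:limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Between distributions in $x$, the symbol $\simeq$ has the following meaning. If both sides are integrated over a bin $[x,\Lambda x]$, with any fixed $\Lambda>1$, their ratio tends to one as $x\to0$.

\subsection{The infrared tail}

As $\nu$ decreases to $\gamma(\tau)$, the starting point $\nu_0$ of the characteristic vanishes as $(\nu-\gamma)^{1/2}$. Since $X/(3\Psi)\approx1/(3\nu)$ near the origin, $M_0$ diverges as $(\nu-\gamma)^{-1/6}$. The inequality $M\ge M_0$ then already excludes a logarithmic tail, for which all moments with $\nu>0$ would be finite.

The higher orders multiply this singularity by a pure number, which we compute in App.~\ref{app:tail}. This leads to our second result. \emph{For every $E$ and every $\tau>0$, the solution has the tail given in Eq.~\eqref{eq:intro-tail}. With $\gamma=\gamma(\tau)$, the amplitude is}
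\begin{equation}
\label{eq:amplitude}
A(\tau)=\frac{\cal N}{\Gamma(1/6)}\left[\frac{\gamma^2\Psi(\gamma)}{2}\right]^{1/6}\exp\left\{\int_0^\gamma\rmd\nu\left[\frac{X(\nu)}{3\Psi(\nu)}-\frac{1}{3\nu}\right]+\int_0^\tau\rmd\sigma\,c(\sigma)\,\gamma'(\sigma)\right\},
\end{equation}
\emph{where}
\begin{equation}
\label{eq:N}
{\cal N}=\prod_{k=0}^\infty\left(1+\frac{4^{-k}}{6k+1}\right)=2\cdot\frac{29}{28}\cdot\frac{209}{208}\cdots\approx2.08\,.
\end{equation}

Since $\xBH/x=\omegaBH/(xE)$, the number of very soft gluons at a given energy is asymptotically independent of the energy of the jet. The reason is visible in the derivation. The dominant chains begin with a very early and very soft emission, whose rate does not depend on the energy of the emitter. The value of $x$ at which the asymptotic form sets in can depend on $E$ and $t$.

The limits of the exponent follow from Eq.~\eqref{eq:gamma},
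\begin{equation}
\label{eq:gamma-limits}
\gamma(\tau)=\begin{cases}\sqrt{6\tau}-\frac{11}{6}\tau+{\cal O}(\tau^{3/2})\,,&\text{for }\tau\ll1\,,\\[2pt]1-{\cal O}(\rme^{-\kappa\tau})\,,&\text{for }\tau\gg1\,,\end{cases}
\end{equation}
where
\begin{equation}
\label{eq:kappa}
\kappa=3\int_0^1\rmd z\,w(z)\ln\frac1z=-3\Psi'(1)=\frac{\pi^2}{2}-\frac{65}{48}\,.
\end{equation}
The exponent is not analytic at $\abar=0$, and no finite number of emissions reproduces it. It passes through $1/2$ at a finite time, after which the tail is steeper than the turbulent one.

\subsection{Late times and the constant-flux spectrum}

Our third result, derived in App.~\ref{app:late}, describes the bulk of the energy. \emph{For every $E$, the limit}
\begin{equation}
\label{eq:late}
\lim_{\tau\to\infty}\rme^{-\kappa\tau}\int_0^1\rmd x\,D(x,\tau)\ln\frac1x
\end{equation}
\emph{exists and is finite and positive, and}
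\begin{equation}
\label{eq:flux}
\int_0^\infty\rmd\tau\,D(x,\tau)\simeq\frac{1}{\kappa\,x\ln(1/x)}\,.
\end{equation}

The time integral is also the steady distribution obtained by injecting gluons at a constant rate. For the turbulent solution of Ref.~\cite{BIM} it is proportional to $x^{-1/2}$ at small $x$. The energy which that solution sends to $x=0$ stays, with the exact rate, at finite $x$ and gives the steeper spectrum~\eqref{eq:flux}.

Reference~\cite{ITT} found a bump near $\xBH$ numerically and offered two explanations: a slowing of the flux, and the matching between two expansions. Equation~\eqref{eq:flux} shows that the slowing is present when there is no matching. Being asymptotic, it does not determine the shape of $D$ at $x\sim\xBH$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and outlook}
\label{sec:conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

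We have solved the medium-induced gluon cascade with the exact BDMPS-Z rate by expanding around the Bethe--Heitler cascade. The expansion converges for all energies and times, so the three scattering regimes need not be matched. The solution conserves energy at $x>0$. It has a power-law tail whose exponent depends only on $\abar t/\lambda$, and a constant-flux spectrum proportional to $1/[x\ln(1/x)]$. The logarithmic tail of Ref.~\cite{ITT} is the one-emission term. The same mechanism operates for the simplified BH kernel of that paper, which we solve in App.~\ref{app:simple}.

There are two limitations. First, convergence does not imply that a few terms suffice. For $E\gg\omegaBH$ and $\tau\gg1$ many may be needed, and we have not evaluated the series numerically. Second, in a thermal plasma $\omegaBH$ is of the order of the temperature. Thermal masses, merging, elastic energy transfer and the kinematic limit on transverse momentum all matter below that scale~\cite{SS20}. The small-$x$ laws are thus properties of the massless collinear cascade, and are not direct predictions for measured spectra. They provide exact tests for numerical solvers and Monte Carlo implementations of that cascade. In particular, they show that the gluon multiplicity above an energy cut grows as a power when the cut is lowered.

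Natural next steps are quarks, which turn Eq.~\eqref{eq:pde} into a matrix equation, and expanding media. The hard thermal loop potential is also of interest. Its massless soft rate grows as $\ln^2(1/x)$~\cite{ITT}, and the estimate of Sec.~\ref{sec:heuristic} then suggests that the condensate reappears. We have not proved this.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{All order bounds on the rate}
\label{app:rate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Upper and lower bounds:}
Both rules in Eq.~\eqref{eq:beta} keep $\beta$ in the closed first quadrant. A center of type $j$ therefore cannot increase $|\beta|$, and it leaves $|\beta|\le\xi/b_j$. Let $\lambda T$ be the time since the last center and $\xi'$ its value of $\xi$. Let $\lambda T_1$ and $\xi_1$ refer in the same way to the last center of type 1. If there is no such center, we count the time from zero and draw $\xi'$ or $\xi_1$ independently. Then
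\begin{equation}
\label{eq:beta-bounds}
\rmI\beta\ge T\,,\qquad|\beta|\le T+\frac{\xi'}{b_{\rm min}}\,,\qquad|\beta|\le T_1+\frac{\xi_1}{b_1}\,,
\end{equation}
where $b_{\rm min}=\min_jb_j\ge z\bar z\,\xBH/x$. The variable $T$ is the smaller of $t/\lambda$ and an exponential variable of mean $2/3$. For $T_1$ the mean is $2$. It follows that, for $0<\epsilon\le1/2$,
\begin{equation}
\Ex\ln\frac{T}{\xi}=c(\tau)=\ln\theta+{\cal O}(1)\,,\qquad\Ex\,T^{-\epsilon}\le C\theta^{-\epsilon}\,,\qquad\Ex\,T_1\le2\theta\,.
\end{equation}
In particular, $R_0=\sum_j\Ex\ln(b_jT/\xi)$.

The first inequality in Eq.~\eqref{eq:beta-bounds} gives
\begin{equation}
\label{eq:lower}
R\ge\frac12\sum_j\Ex\ln\left(1+\frac{b_j^2T^2}{\xi^2}\right)\ge\sum_j\max(0,\ln b_j+c)\,.
\end{equation}
This shows that $R>0$, that $\Delta\ge0$, and that $R\ge\sum_j\ln_+(b_j\theta)-C$. The third inequality, together with $b_j\le b_1$, gives
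\begin{equation}
R\le\sum_j\ln_+(b_j\theta)+3\,\Ex\ln\left(1+\frac{T_1/\theta+\xi_1}{\xi}\right).
\end{equation}
The last term is bounded by a numerical constant, which proves the last statement in Eq.~\eqref{eq:size}. The second inequality gives
\begin{equation}
\Delta\le3\,\Ex\ln\left(1+\frac{\xi+\xi'}{b_{\rm min}T}\right).
\end{equation}
The variables $T$, $\xi$ and $\xi'$ are independent, so Eq.~\eqref{eq:remainder} follows from $\ln(1+u)\le u^\epsilon/\epsilon$.

\paragraph{Dependence on the energy:}
The variable $\beta/x$ obeys Eq.~\eqref{eq:beta} with the $b_j$ evaluated at $x=1$ and the drift $i$ replaced by $k=i/x$. For a fixed configuration, $f(k)=1+b_j\beta/\xi$ is therefore a rational function of $k$. It maps the upper half-plane into itself, is positive for $k>0$, and has $f(0)=1$. Its zeros $-l_i$ and poles $-l_i'$ are then simple and interlace as $0<l_1<l_1'<l_2<\dots$, with the last pole at infinity. Hence
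\begin{equation}
\ln f(k)=\sum_i\int_{l_i}^{l_i'}\rmd l\left(\frac1l-\frac{1}{l+k}\right).
\end{equation}
We take the real part at $k=i/x$, average, and sum over $j$. This gives
\begin{equation}
R=\int_0^\infty\frac{\rmd l}{l}\,\frac{\zeta(l)}{1+l^2x^2}\,,\qquad0\le\zeta\le3\,,
\end{equation}
with $\zeta$ independent of $x$. Since $\int_0^\infty(\rmd l/l)\,2l^2x^2/(1+l^2x^2)^2=1$, we obtain $0\le-x\partial_xR\le3$.

Next we integrate $x\partial_x\Delta=3+x\partial_xR$ from $x=0$, where $\Delta$ vanishes by Eq.~\eqref{eq:remainder}. The result and its Mellin transform are
\begin{equation}
\Delta=\int_0^\infty\frac{\rmd l}{l}\,\frac{l^2x^2}{1+l^2x^2}\,[3-\zeta(l)]\,,\qquad\tilde\Delta(s)=\frac{\pi}{2\sin(\pi s/2)}\int_0^\infty\frac{\rmd l}{l}\,l^s\,[3-\zeta(l)]\,.
\end{equation}
The weight is non-negative, so $|\tilde\Delta(s)|\le\tilde\Delta(\epsilon)\sin(\pi\epsilon/2)/|\sin(\pi s/2)|$ for $\rmR s=\epsilon$. To bound $\tilde\Delta(\epsilon)$, use Eq.~\eqref{eq:remainder} with exponent $2\epsilon$ for $x<z\bar z\theta\xBH$ and with exponent $\epsilon/2$ for larger $x$. This gives the bound in Eq.~\eqref{eq:MB}, which in turn justifies the Mellin inversion.

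%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the expansion}
\label{app:convergence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Existence:}
Draw Poisson points $(\sigma,z,q)$, with $q>0$, of intensity $\rmd\sigma\,w(z)\rmd z\,\rmd q$. Let $Y$ start at zero and increase by $\ln(1/z)$ at each point for which $q\le R(\rme^{-Y},z,\sigma)$. We solve this stochastic equation by iteration from $Y^{(0)}=0$. By Eq.~\eqref{eq:size}, the first iterate has a finite mean, and
\begin{equation}
\Ex\,\big|Y^{(n+1)}_\tau-Y^{(n)}_\tau\big|\le\kappa\int_0^\tau\rmd\sigma\,\Ex\,\big|Y^{(n)}_\sigma-Y^{(n-1)}_\sigma\big|\,,
\end{equation}
where $\Ex$ now averages over these points. The iteration therefore converges to a non-decreasing process $Y_\tau$ with finite mean. The law of $x=\rme^{-Y_\tau}$ has unit weight on $0<x\le1$. It satisfies Eq.~\eqref{eq:weak} for every $f$ with a bounded derivative in $Y$.

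\paragraph{Characteristics:}
We may take $a<1$ and write $a=\gamma(\tau+h)$ with $h>0$. Let $a_0=\gamma(h)$ and $\epsilon\le\min(1/4,a_0/2)$. From Eq.~\eqref{eq:defs},
\begin{equation}
\label{eq:comparison}
\rmR\Psi(\nu)\le\Psi(\rmR\nu)\,,\qquad\text{with equality only for real }\nu\,.
\end{equation}
By comparison with the real flow, the region $\rmR\nu\ge\gamma(\sigma+h)$ is preserved when we follow Eq.~\eqref{eq:flow} backwards in $\sigma$. So is the region $\rmR\nu>1$. Both are also preserved by the shifts $\nu\to\nu+s$. All arguments in Eq.~\eqref{eq:recursion} thus have real part at least $a_0$. There $|\Psi|\le C(1+|\nu|)$, so the characteristics exist down to $\sigma=0$, and
\begin{equation}
\label{eq:growth}
1+|\nu_\sigma|\le\rme^{C(\tau-\sigma)}(1+|\nu|)\,.
\end{equation}

\paragraph{Bounds on the factors:}
Let $\ell=1+|\ln\sigma|$ and $\rmR\nu\ge a_0$. We can write $\rmR z^{\nu-1}-1=P-N$, with $0\le P\le z^{a_0-1}-1$ and $0\le N\le2/z$. Since $U=\int\rmd z\,w\,(z^{\nu-1}-1)R_0|_{x=1}$, we have
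\begin{equation}
\rmR U\le\int_0^1\rmd z\,w\,(z^{a_0-1}-1)\,|R_0|+2\int_0^1\frac{\rmd z}{z\bar z}\,\max(-R_0,0)\le C\ell^2\,.
\end{equation}
Here we used that $-R_0\le C\ell$ at $x=1$, and that $R_0$ is negative only for $z\bar z>\rme^{-C\ell}$. The bound is integrable at $\sigma=0$.

For $z\ge1/2$ we have $|z^{\nu-1}-1|\le C\min[1,(1+|\nu|)\bar z]$, and for $z\le1/2$ we have $|z^{\nu-1}-1|\le2z^{a_0-1}$. Equation~\eqref{eq:MB} then gives
\begin{equation}
|\tilde V(\nu,s,\sigma)|\le C\,(\theta\xBH)^{-\epsilon}\,(1+|\nu|)^\epsilon\,\rme^{-\pi|\rmI s|/2}\,,
\end{equation}
with a constant independent of $E$. The integrand of Eq.~\eqref{eq:recursion} is analytic in $s$, so the terms do not depend on the choice of $\epsilon$.

\paragraph{The term of order $n$:}
It is an integral over $n$ ordered times and over $s_1,\dots,s_n$. The factors of $M_0$ combine into $\exp\int_0^\tau\rmd\sigma\,U$ along a broken characteristic. This is bounded by a constant independent of $n$. The ordered time integrals give $(\int_0^\tau\rmd\sigma\,\theta^{-\epsilon})^n/n!$.

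Let $S=\sum_k|\rmI s_k|$. By Eq.~\eqref{eq:growth}, the first argument $\nu'$ of each $\tilde V$ satisfies $1+|\nu'|\le C(n+|\nu|+S)$. Finally,
\begin{equation}
(n+|\nu|+S)^{n\epsilon}\le(n+|\nu|)^{n\epsilon}\,\rme^{\epsilon S}\,,
\end{equation}
and each integral over $s_k$ gives a constant because $\epsilon<\pi/2$. This proves Eq.~\eqref{eq:bound}. The sum is analytic for $\rmR\nu>\gamma(\tau)$.

\paragraph{Identification with the moments:}
Take any solution and $\rmR\nu>1$, so that $|M|\le1$. Integrate Eq.~\eqref{eq:pde} along characteristics and iterate $n$ times. The remainder has the form of $M_n$ with the innermost $M_0$ replaced by $M$. It obeys a bound of the form~\eqref{eq:bound} and tends to zero. Hence $M=\sum_nM_n$ for $\rmR\nu>1$, which proves uniqueness.

The Laplace transform of a non-negative measure is singular at the real point of its line of convergence~\cite[Ch.~II, Thm.~5b]{Widder}. The series has no singularity for $\rmR\nu>\gamma(\tau)$, so the moments converge there and equal the series. Undoing the $s$ integral shows that Eq.~\eqref{eq:ratio} holds in the same region.

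%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the infrared tail}
\label{app:tail}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix $\abar$, $E$ and $\tau$, and allow constants to depend on them. Throughout, $x\le1$ and $\sigma\le\tau$. We first bound $M$ near the line $\rmR\nu=\gamma(\tau)$, then compute the coefficient of its singularity, and finally invert the transform.

\subsection{Estimates near the singularity}

Let $\nu$ lie in a bounded set, with $0<a=\rmR\nu\le1$. Equation~\eqref{eq:small-nu}, and Eq.~\eqref{eq:remainder} with $\epsilon=a/2$, give
\begin{equation}
\label{eq:UV}
U=\frac{1}{\nu^2}+{\cal O}\left(\frac{\ell}{|\nu|}\right),\qquad|V|\le\frac{C}{a^2}\left(\frac{x}{\sigma}\right)^{a/2}.
\end{equation}
Equation~\eqref{eq:size} gives $\Delta=\sum_j\ln_+[1/(b_j\theta)]+{\cal O}(1)$. This equals $\ln_+(x/z)+{\cal O}(\ell)$ for $z\le1/2$, and is at most $\ln(1/\bar z)+C\ell$ for $z\ge1/2$. Since $w=1+{\cal O}(z)$, we find for real $\nu$, uniformly in $x$,
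\begin{equation}
\label{eq:V-sharp}
V=\int_0^x\rmd z\,z^{\nu-1}\ln\frac xz+{\cal O}\left(\frac\ell\nu\right)=\frac{x^\nu}{\nu^2}+{\cal O}\left(\frac\ell\nu\right).
\end{equation}

By Eq.~\eqref{eq:gamma}, $\gamma(\sigma)=\sqrt{6\sigma}\,[1+{\cal O}(\sqrt\sigma)]$ is an analytic function of $\sqrt\sigma$ near the non-negative axis. The characteristics that end close to $\gamma(\tau)$ are therefore $\nu_\sigma=\gamma(\sigma+h)$. We take $h$ either positive and bounded, or small with $|\arg h|\le2\pi/3$. In this sector
\begin{equation}
|\sigma+h|\ge\frac{\sigma+|h|}{2}\,,\qquad\rmR\sqrt{\sigma+h}\ge\frac12\sqrt{|\sigma+h|}\,,\qquad\rmR\sqrt{\sigma+h}\ge\frac{\sqrt3}{2}\sqrt\sigma\,.
\end{equation}
For the last inequality, put $\sqrt{\sigma+h}=p+iq$. The sector condition reads $\sigma\le p^2-q^2+2p|q|/\sqrt3$, and the right-hand side is at most $4p^2/3$.

It follows that $a_\sigma=\rmR\nu_\sigma$ and $|\nu_\sigma|$ are both comparable to $\sqrt{\sigma+|h|}$, and that $a_\sigma\ge0.8\,\gamma(\sigma)$. For small $\sigma$ this comes from the expansion of $\gamma$, and for the remaining $\sigma$ from continuity in $h$. In particular $(\sigma+|h|)^{-a_\sigma/2}$ is bounded. Equation~\eqref{eq:UV} then yields
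\begin{align}
\label{eq:M0-local}
M_0(\nu_\sigma,\sigma)&=\left(1+\frac\sigma h\right)^{1/6}\exp\left[{\cal O}(\ell\sqrt\sigma)\right],\\
\label{eq:V-local}
|V(\nu_\sigma,x,\sigma)|&\le\frac{C\,x^{a_\sigma/2}}{\sqrt{\sigma(\sigma+|h|)}}\,.
\end{align}

\paragraph{Away from the singularity:}
Fix $k>1$ and take $h=(k-1)\sigma$. Inserting Eqs.~\eqref{eq:M0-local} and \eqref{eq:V-local} into the first inequality of Eq.~\eqref{eq:accuracy} bounds $M(\gamma(k\sigma),\sigma)$ uniformly in $\sigma$. Since $M$ decreases with $\nu$,
\begin{equation}
\label{eq:apriori}
M(\nu,\sigma)\le C_k\qquad\text{for real }\nu\ge\gamma(k\sigma)\,.
\end{equation}

\paragraph{In a sector around the singularity:}
By concavity, $\frac32a_\sigma\ge1.2\,\gamma(\sigma)\ge\gamma(1.2\,\sigma)$. Equations~\eqref{eq:V-local} and \eqref{eq:apriori} then give
\begin{equation}
\label{eq:source}
\left|\big\langle x^{\nu_\sigma-1}V\big\rangle_\sigma\right|\le\frac{C\,M(\frac32a_\sigma,\sigma)}{\sqrt{\sigma(\sigma+|h|)}}\le\frac{C'}{\sqrt{\sigma(\sigma+|h|)}}\,.
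\end{equation}
The integral of Eq.~\eqref{eq:ratio} thus continues $M(\gamma(\tau+h),\tau)$ analytically to the sector, where
\begin{equation}
\label{eq:sector}
|M|\le C|h|^{-1/6}+C\int_0^\infty\frac{\rmd\sigma}{\sqrt\sigma\,(\sigma+|h|)^{2/3}}\le C'|h|^{-1/6}\,.
\end{equation}

\paragraph{On the rest of the line:}
Let $\rmR\nu=\gamma(\tau)$ and $\rmI\nu\ne0$. The inequality~\eqref{eq:comparison} is then strict. For $\sigma_1$ slightly below $\tau$ we therefore have $\rmR\nu_{\sigma_1}>\gamma(\sigma_1)$, and also $\frac32\rmR\nu_\sigma>\gamma(\tau)$ for $\sigma_1\le\sigma\le\tau$. Both conditions persist in a neighborhood of $\nu$. By Eq.~\eqref{eq:UV}, integrating Eq.~\eqref{eq:ratio} from $\sigma_1$ to $\tau$ continues $M$ analytically to that neighborhood.

The map $h\mapsto\gamma(\tau+h)$ is conformal at $h=0$, with positive derivative. Cauchy's estimate applied to Eq.~\eqref{eq:sector} now gives
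\begin{equation}
\label{eq:derivative}
|\partial_\nu M(\nu,\tau)|\le C\,|\nu-\gamma(\tau)|^{-7/6}
\end{equation}
on every bounded part of the half-plane $\rmR\nu>\gamma(\tau)$.

\subsection{The coefficient of the singularity}

Take $h>0$ and change variable to $\rho=\sigma/(\sigma+h)$ in Eq.~\eqref{eq:ratio}. By Eqs.~\eqref{eq:M0-local} and \eqref{eq:source}, the derivative $\rmd(M/M_0)/\rmd\rho$ is bounded by the integrable function $C\rho^{-1/2}(1-\rho)^{-5/6}$. When $h\to0$ at fixed $\rho$, Eqs.~\eqref{eq:V-sharp}, \eqref{eq:M0-local} and \eqref{eq:apriori} give
\begin{equation}
\label{eq:scaled}
\frac{\rmd}{\rmd\rho}\frac{M}{M_0}=\frac{M(2\nu_\sigma,\sigma)}{6\,(1-\rho)^{5/6}}+o(1)\,,\qquad M_0\to(1-\rho)^{-1/6}\,,\qquad\frac{6\sigma}{\nu_\sigma^2}\to\rho\,.
\end{equation}
We compare this with the equation
\begin{equation}
\label{eq:F}
(1-\rho)^{1/6}F(\rho)=1+\frac16\int_0^\rho\rmd\rho'\,\frac{F(\rho'/4)}{(1-\rho')^{5/6}}\,.
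\end{equation}
Its differential form is $6(1-\rho)F'(\rho)=F(\rho)+F(\rho/4)$ with $F(0)=1$, and it is solved by
\begin{equation}
\label{eq:F-series}
F(\rho)=\sum_{n=0}^\infty\rho^n\,\frac{\Gamma(n+1/6)}{\Gamma(1/6)\,n!}\prod_{k=0}^{n-1}\left(1+\frac{4^{-k}}{6k+1}\right).
\end{equation}
Without the product this is the binomial series of $(1-\rho)^{-1/6}$. The product converges to ${\cal N}$, so $(1-\rho)^{1/6}F(\rho)\to{\cal N}$ as $\rho\to1$.

To show that $M$ tends to $F$, let $d(\rho)$ be the upper limit of $|M(\nu,\sigma)-F(\rho)|$ as $\nu\to0^+$ and $6\sigma/\nu^2\to\rho$. Let $d_*$ be its supremum over $0\le\rho\le1/4$, which is finite by Eq.~\eqref{eq:apriori}. We integrate Eq.~\eqref{eq:scaled}, subtract Eq.~\eqref{eq:F}, and apply Fatou's lemma with the integrable bound above. This gives
\begin{equation}
d(\rho)\le\left[(1-\rho)^{-1/6}-1\right]d_*\,,\qquad0\le\rho<1\,.
\end{equation}
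For $\rho\le1/4$ the bracket is at most $(4/3)^{1/6}-1<1$. Hence $d_*=0$, and $d$ vanishes identically. As a check, the inverse transform of $F(6\tau/\nu^2)=1+2\tau/\nu^2+\frac{29}{4}\tau^2/\nu^4+\dots$ reproduces Eq.~\eqref{eq:dla}.

We now integrate Eq.~\eqref{eq:scaled} up to $\sigma=\tau$, where $\rho\to1$. Dominated convergence and Eq.~\eqref{eq:F} give $M/M_0\to{\cal N}$ as $h\to0$. In this limit $\nu_0^2\approx6h$ and $\nu-\gamma\approx3\Psi(\gamma)h$, with $\gamma=\gamma(\tau)$. Separating the term $1/(3\nu')$ from the integrand in Eq.~\eqref{eq:M0} produces the factor $(\gamma/\nu_0)^{1/3}$, and we arrive at
\begin{equation}
\label{eq:residue}
\lim_{\nu\to\gamma^+}(\nu-\gamma)^{1/6}M(\nu,\tau)=B\equiv\Gamma(1/6)\,A(\tau)\,\xBH^\gamma\,,
\end{equation}
with $A$ given by Eq.~\eqref{eq:amplitude}.

\subsection{Inversion}

We use the smoothing argument familiar from local limit theorems~\cite{Stone}. For large $Y_0$, the functions $u\mapsto Y_0^{-1/6}M(\gamma+u/Y_0,\tau)$ are locally bounded for $\rmR u>0$. By Eq.~\eqref{eq:residue} they converge to $Bu^{-1/6}$ on the positive axis. By Vitali's theorem they converge in the whole half-plane, together with their derivatives.

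Let $g(y)=\int\frac{\rmd p}{2\pi}\,\hat g(p)\,\rme^{-ipy}$ be integrable, with $\hat g$ of compact support. Since $M=\int_0^\infty\rmd Y\,\rme^{-\nu Y}D$,
\begin{equation}
\int_0^\infty\rmd Y\,Y\rme^{-\gamma Y-Y/Y_0}D\;g(Y-Y_0)=-\int\frac{\rmd p}{2\pi}\,\hat g(p)\,\rme^{ipY_0}\,\partial_\nu M\left(\gamma+\frac{1}{Y_0}+ip,\tau\right).
\end{equation}
Put $p=q/Y_0$ and divide by $Y_0^{1/6}$. By Eq.~\eqref{eq:derivative} the integrand is bounded by $C|1+iq|^{-7/6}$. The right-hand side therefore tends to
\begin{equation}
\frac B6\,\hat g(0)\int\frac{\rmd q}{2\pi}\,\frac{\rme^{iq}}{(1+iq)^{7/6}}=\frac{B}{\rme\,\Gamma(1/6)}\int\rmd y\,g(y)\,.
\end{equation}
The indicator of an interval lies between two such functions $g$ whose integrals are arbitrarily close~\cite{Vaaler}. Since $D\ge0$, the limit also holds for indicators. On a bin of fixed width $Y/Y_0\to1$, so the average of $Y^{5/6}\rme^{-\gamma Y}D$ over the bin tends to $B/\Gamma(1/6)$. This holds for arbitrarily narrow bins, and Eq.~\eqref{eq:intro-tail} follows.

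%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the late time behavior}
\label{app:late}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the process $Y_\tau$ of App.~\ref{app:convergence}. For $\tau\ge\abar$, where $\theta=1$, Eqs.~\eqref{eq:size} and \eqref{eq:lower} give
\begin{equation}
\label{eq:late-rate}
|R-3Y|\le C\left(1+\ln\frac{1}{z\bar z}\right),\qquad R\ge\frac{1+Y}{C}\quad\text{for }\frac14\le z\le\frac12\,,
\end{equation}
with $C$ depending on $E$. The second bound shows that $Y_\tau\to\infty$ with probability one.

\paragraph{Growth of the mean:}
Equation~\eqref{eq:weak} with $f=Y$ gives $|\partial_\tau\langle Y\rangle_\tau-\kappa\langle Y\rangle_\tau|\le C$. The limit~\eqref{eq:late} therefore exists, and it is at least $\rme^{-\kappa\tau}(\langle Y\rangle_\tau-C/\kappa)$ for every $\tau\ge\abar$. This is positive for large $\tau$.

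\paragraph{Constant flux:}
We adapt the standard proof of the renewal theorem~\cite[Ch.~XI]{Feller}. Let ${\cal U}(\rmd Y)$ be the mean time spent in $\rmd Y$ after $\tau=\abar$. Earlier times contribute at most $\abar\,{\rm Prob}(Y_{\abar}\ge Y_0)$ to a bin above $Y_0$. This is exponentially small in $Y_0$, because $M(\nu,\abar)$ is finite for some $\nu<1$.

Take a smooth $g\ge0$ of compact support, and put $f(Y)=\int_{-\infty}^{Y-Y_0}\rmd y\,g(y)$. Integrating Eq.~\eqref{eq:weak} over time gives
\begin{equation}
\label{eq:balance}
\int\rmd y\,g-\langle f\rangle_{\abar}=\int_{\abar}^\infty\rmd\tau\left\langle\int_0^1\rmd z\,wR\,\big[f(Y-\ln z)-f(Y)\big]\right\rangle_\tau.
\end{equation}
Choosing $g\ge1$ on $[0,3]$ and using the second bound in Eq.~\eqref{eq:late-rate}, we find
\begin{equation}
\label{eq:occupation}
{\cal U}([Y_0,Y_0+1])\le\frac{C}{1+Y_0}\qquad\text{for all }Y_0\ge0\,.
\end{equation}

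Now replace $R$ by $3Y$ in Eq.~\eqref{eq:balance}. After the $z$ integral, the error vanishes for $Y>Y_0+C$ and is otherwise at most $C(1+|Y_0-Y|)\,\rme^{Y-Y_0}$. By Eq.~\eqref{eq:occupation}, its integral against ${\cal U}$ tends to zero as $Y_0\to\infty$. So does $\langle f\rangle_{\abar}$.

The shifted measures $3(Y_0+y)\,{\cal U}(Y_0+\rmd y)$ are uniformly bounded on unit intervals. Any limit point $m(\rmd y)$ of them thus satisfies
\begin{equation}
\int m(\rmd y)\int_0^\infty\rmd u\,\bar w(u)\,g(y+u)=\int\rmd y\,g(y)\,,\qquad\bar w(u)=\int_0^{\rme^{-u}}\rmd z\,w(z)\,,
\end{equation}
where the exponential decay of $\bar w$ justifies the limit. Since $\int\rmd u\,\bar w=\kappa/3$, the convolution of $m-(3/\kappa)\rmd y$ with $\bar w$ vanishes. The Fourier transform of $\bar w$ is $i\Psi(1+ip)/p$. It is smooth, equals $\kappa/3$ at $p=0$, and has no zeros by Eq.~\eqref{eq:comparison}. Hence $m=(3/\kappa)\,\rmd y$ is the only limit point. This gives ${\cal U}(\rmd Y)\simeq\rmd Y/(\kappa Y)$, which is Eq.~\eqref{eq:flux}.

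%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The simplified Bethe--Heitler kernel}
\label{app:simple}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Reference~\cite{ITT} quotes the limiting kernel
\begin{equation}
\cK(z,xE)=\frac{2\abar}{\lambda\,z\bar z}\ln\frac{\xBH}{z\bar z\,x}\,,
\end{equation}
which is non-negative for $\xBH\ge1/4$. It is exactly linear in $\ln x$, so the moment equation closes. With $H(\nu)=-\psi(\nu)-\gamma_E$, it reads
\begin{equation}
\big[\partial_\tau+2H\partial_\nu\big]M=\left[2H\ln\xBH-3H'-H^2-\frac{\pi^2}{2}\right]M\,.
\end{equation}
Each term can be integrated along the characteristics, and we find
\begin{equation}
M(\nu,\tau)=\xBH^{\nu-\nu_0}\,\rme^{-\pi^2\tau/2}\left[\frac{H(\nu_0)}{H(\nu)}\right]^{3/2}\left[\frac{\Gamma(\nu)\,\rme^{\gamma_E\nu}}{\Gamma(\nu_0)\,\rme^{\gamma_E\nu_0}}\right]^{1/2},\qquad\int_{\nu_0}^\nu\frac{\rmd\nu'}{H(\nu')}=2\tau\,.
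\end{equation}
For $\nu\to1$ we have $H(\nu_0)/H(\nu)\to\rme^{\pi^2\tau/3}$, so $M(1,\tau)=1$ and energy is conserved. For $\nu_0\to0$ the moment diverges as $1/\nu_0$, and this happens at a positive value of $\nu$ for every $\tau>0$. A tail $D\sim\ln(1/x)$ is therefore excluded for this kernel as well.

\begin{thebibliography}{99}

\bibitem{BDMPS} R.~Baier, Y.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e and D.~Schiff, Nucl. Phys. B {\bf 483} (1997) 291 [hep-ph/9607355].

\bibitem{Zakharov} B.~G.~Zakharov, JETP Lett. {\bf 63} (1996) 952 [hep-ph/9607440].

\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, JHEP {\bf 06} (2002) 030 [hep-ph/0204343].

\bibitem{BDIM} J.-P.~Blaizot, F.~Dominguez, E.~Iancu and Y.~Mehtar-Tani, JHEP {\bf 06} (2014) 075 [arXiv:1311.5823].

\bibitem{GLV} M.~Gyulassy, P.~Levai and I.~Vitev, Nucl. Phys. B {\bf 594} (2001) 371 [nucl-th/0006010].

\bibitem{Wiedemann} U.~A.~Wiedemann, Nucl. Phys. B {\bf 588} (2000) 303 [hep-ph/0005129].

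\bibitem{IOE1} Y.~Mehtar-Tani, JHEP {\bf 07} (2019) 057 [arXiv:1903.00506].

\bibitem{IOE2} Y.~Mehtar-Tani and K.~Tywoniuk, JHEP {\bf 06} (2020) 187 [arXiv:1910.02032].

\bibitem{IOE3} J.~Barata and Y.~Mehtar-Tani, JHEP {\bf 10} (2020) 176 [arXiv:2004.02323].

\bibitem{ADM} C.~Andres, F.~Dominguez and M.~Gonzalez Martinez, JHEP {\bf 03} (2021) 102 [arXiv:2011.06522].

\bibitem{SS21} S.~Schlichting and I.~Soudi, arXiv:2111.13731.

\bibitem{ITT} J.~H.~Isaksen, A.~Takacs and K.~Tywoniuk, \emph{A unified picture of medium-induced radiation}, JHEP {\bf 02} (2023) 156 [arXiv:2206.02811].

\bibitem{CHG} S.~Caron-Huot and C.~Gale, Phys. Rev. C {\bf 82} (2010) 064902 [arXiv:1006.2379].

\bibitem{AAD} C.~Andres, L.~Apolin\'ario and F.~Dominguez, JHEP {\bf 07} (2020) 114 [arXiv:2002.01517].

\bibitem{LMS} M.~Leit\~ao, J.~G.~Milhano and A.~Soto-Ontoso, arXiv:2606.26039.

\bibitem{RC} M.~Rodr\'iguez Calvo, \emph{A Poisson-gas approach to medium-induced gluon radiation}, arXiv:2611.11606.

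\bibitem{BIM} J.-P.~Blaizot, E.~Iancu and Y.~Mehtar-Tani, Phys. Rev. Lett. {\bf 111} (2013) 052001 [arXiv:1301.6102].

\bibitem{BM} J.-P.~Blaizot and Y.~Mehtar-Tani, Annals Phys. {\bf 368} (2016) 148 [arXiv:1501.03443].

\bibitem{MS} Y.~Mehtar-Tani and S.~Schlichting, JHEP {\bf 09} (2018) 144 [arXiv:1807.06181].

\bibitem{KPS} K.~Kutak, W.~P{\l}aczek and R.~Straka, Eur. Phys. J. C {\bf 79} (2019) 317 [arXiv:1811.06390].

\bibitem{ASST} S.~P.~Adhya, C.~A.~Salgado, M.~Spousta and K.~Tywoniuk, JHEP {\bf 07} (2020) 150 [arXiv:1911.12193].

\bibitem{SS20} S.~Schlichting and I.~Soudi, JHEP {\bf 07} (2021) 077 [arXiv:2008.04928].

\bibitem{KW} K.~Kawazu and S.~Watanabe, Theory Probab. Appl. {\bf 16} (1971) 36.

\bibitem{HM} B.~Haas and B.~Mallein, \emph{Fragmentation processes and the convex hull of the Brownian motion in a disk}, arXiv:2312.01952, Sec.~1.4.

\bibitem{KR} M.~Keller-Ressel, Math. Finance {\bf 21} (2011) 73.

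\bibitem{GW} M.~Gyulassy and X.-N.~Wang, Nucl. Phys. B {\bf 420} (1994) 583 [nucl-th/9306003].

\bibitem{Widder} D.~V.~Widder, \emph{The Laplace Transform}, Princeton University Press (1941).

\bibitem{Stone} C.~Stone, Ann. Math. Statist. {\bf 36} (1965) 546.

\bibitem{Vaaler} J.~D.~Vaaler, Bull. Amer. Math. Soc. {\bf 12} (1985) 183.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley (1971).

\end{thebibliography}

\end{document}
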